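\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vol}{{\rm vol}}
\begin{document}

\begin{center}
{\bf Exact Hodge duality for non-Abelian gauge theories\\ in two and higher dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.}
It is shown that two-dimensional (2D) Yang--Mills theory has an exact, local and real Hodge duality symmetry when its gauge-fixing function is the curvature of the dual connection $*A$. This symmetry exchanges off-shell nilpotent BRST and co-BRST transformations, for every compact gauge algebra and on every oriented Lorentzian surface. All quadratic gauge-fixing functions with linear part $\partial\cdot A$ that admit such a duality are determined, and the usual Feynman gauge is not among them unless the algebra is Abelian. The construction is extended to interacting non-Abelian $p$-form theories of BF type, of arbitrary rank and in every dimension. In all these theories the energy-momentum tensor on a curved background is the sum of a BRST exact and a co-BRST exact term, and the duality exchanges their ladders of topological invariants.

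\section{Introduction}

Topological field theories (TFTs) have given physical meaning to many constructions of differential geometry [1]. Among the most basic of these are the operators of Hodge theory, which obey
\begin{equation}
d^2=\delta^2=0,\qquad \Delta=d\delta+\delta d,\qquad [\Delta,d]=[\Delta,\delta]=0,\qquad \delta=\pm *d*. \tag{1.1}
\end{equation}
A gauge-fixed theory is called a model for the Hodge theory when its local symmetries reproduce (1.1). The Becchi--Rouet--Stora--Tyutin (BRST) symmetry $s_b$ stands for $d$, a co-BRST symmetry $s_d$ for $\delta$, and their anticommutator $s_w$ for $\Delta$. We call the model {\it exact} when the last relation is realized as well, by a discrete symmetry of the action that acts on the gauge fields as the Hodge star and turns $s_b$ into $s_d$.

Malik [2] showed that the free 2D Abelian theory is an exact model. He also observed that the 2D Abelian and non-Abelian theories combine a Lagrangian of Witten type with symmetries of Schwarz type. The non-Abelian theory in the Feynman gauge has the three continuous symmetries [2,3], and its co-BRST transformation had appeared in the Landau gauge in the work of Brooks and Lucchesi [4]. The discrete symmetry, however, was missing. The candidate found in [2] does not preserve the Lagrangian and does not produce $s_d$ from $s_b$. For this reason the non-Abelian theory was judged in [5] not to be an exact model. Later studies of it [6] have dealt with the continuous symmetries and the Curci--Ferrari type restrictions.

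Exact models have since been found for 2D QED [7], for $p$-forms in $2p$ dimensions with $p\le3$ [8], and for combined 1-form and 2-form systems in three dimensions [9]. All of these are Abelian, and those in more than two dimensions are free. The search for interacting and non-Abelian $p$-form models in arbitrary dimension was posed as a problem in [8].

The present paper supplies the missing duality in two dimensions and constructs non-Abelian exact models in every dimension. The idea is to let a gauge symmetry and its Hodge dual fix each other's gauge. We use three known tools: the curvature as a moment map [10], the multiform description of BF theories [11], and the use of a co-BRST charge as a gauge-fixing fermion in the Hamiltonian formalism [12]. As far as we know, the duality-invariant actions below and their classification are new. All our statements are identities between local classical functionals.

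The paper is organized as follows. Section 2 gives the duality of 2D Yang--Mills theory. Section 3 proves that the gauge used there is forced by the duality. Section 4 treats $p$-form theories in any dimension. Section 5 derives the topological features of all these models, and section 6 contains our conclusions.

\section{Non-Abelian gauge theory in two dimensions}

Let $\g$ be a compact Lie algebra with an invariant scalar product, written as a dot. The coupling constant is absorbed in the bracket, and bundles are taken to be trivial. On an oriented Lorentzian surface we use local coordinates with $ds^2=2e\,dx^+dx^-$ and $*dx^\pm=\pm dx^\pm$. The sign $\simeq$ denotes equality up to a total derivative.

The dual connection $\tilde A=*A$ has components $\tilde A_\pm=\pm A_\pm$. The curvatures of $A$ and $\tilde A$ are
\begin{equation}
E=\partial_+A_--\partial_-A_++[A_+,A_-],\qquad
\tilde E=-\partial_+A_--\partial_-A_+-[A_+,A_-], \tag{2.1}
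\end{equation}
and we write $D=d+[A,\cdot\,]$ and $\tilde D=d+[\tilde A,\cdot\,]$. In flat space ($e=1$) the linear part of $\tilde E$ is $-\partial\cdot A$, so $\tilde E$ can serve as a covariant gauge-fixing function. We introduce ghosts $C,\bar C$, auxiliary fields $\cB,B$ and constants $\alpha,\beta$, and take
\begin{equation}
\cL_{\alpha,\beta}=\cB\cdot E+B\cdot\tilde E-\tilde D_+\bar C\cdot D_-C-\tilde D_-\bar C\cdot D_+C-\frac e2\,(\alpha\,\cB^2+\beta B^2). \tag{2.2}
\end{equation}
This density is globally defined, since the ghost term is the 2-form $\tilde D\bar C\wedge *DC$. The customary factor $i$ is absorbed in $\bar C$. Consider the odd derivations
\begin{equation}
\begin{array}{ll}
s_bA_\pm=D_\pm C,\qquad & s_dA_\pm=\mp\tilde D_\pm\bar C,\\[2pt]
s_bC=-\frac12[C,C], & s_d\bar C=\frac12[\bar C,\bar C],\\[2pt]
s_b\cB=[\cB,C], & s_dB=[\bar C,B],\\[2pt]
s_b\bar C=B,\quad s_bB=0,\qquad & s_dC=\cB,\quad s_d\cB=0 .
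\end{array} \tag{2.3}
\end{equation}
The left column is the usual off-shell nilpotent BRST transformation. Since $s_b\tilde E=-\tilde D_+D_-C-\tilde D_-D_+C$, an integration by parts gives
\begin{equation}
\cL_{\alpha,\beta}\simeq\cB\cdot E-\frac{e\alpha}2\,\cB^2+s_b\Big[\bar C\cdot\Big(\tilde E-\frac{e\beta}2B\Big)\Big]. \tag{2.4}
\end{equation}
Thus (2.2) is ordinary Yang--Mills theory, with kinetic term $E^2/2e\alpha$ and gauge parameter $\beta$, and it is $s_b$ invariant. For $\alpha=-\beta=e=1$ and a vanishing bracket, it reduces to the Abelian Feynman-gauge Lagrangian of [2].

Now define the substitution
\begin{equation}
\star:\qquad A\to *A,\qquad C\to\bar C,\qquad\bar C\to-C,\qquad\cB\leftrightarrow B . \tag{2.5}
\end{equation}
It is real and linear, it reverses ghost number, and $\star^2$ is $+1$ on even and $-1$ on odd quantities. It exchanges $E$ with $\tilde E$. It also exchanges the two ghost terms of (2.2), because
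\[
\star\,(\tilde D_\pm\bar C\cdot D_\mp C)=-D_\pm C\cdot\tilde D_\mp\bar C=\tilde D_\mp\bar C\cdot D_\pm C .
\]
Applying $-\star s_b\,\star^{-1}$ to each field gives the right column of (2.3). We have therefore shown that
\begin{equation}
\star\,\cL_{\alpha,\beta}=\cL_{\beta,\alpha},\qquad s_d=-\star s_b\,\star^{-1}. \tag{2.6}
\end{equation}
Hence $s_d$ is nilpotent off shell and is a symmetry for all $\alpha$ and $\beta$. {\it The duality exchanges the gauge coupling with the gauge parameter, and for $\beta=\alpha$ it is an exact symmetry of the non-Abelian Lagrangian.} For $\alpha=\beta=e=1$, elimination of the auxiliary fields leaves the bosonic terms
\begin{equation}
\tfrac12E^2+\tfrac12\tilde E^2=(\partial_-A_+)^2+(D_+A_-)^2 , \tag{2.7}
\end{equation}
whose invariance under $A_-\to-A_-$ is manifest.

The anticommutator $s_w=s_bs_d+s_ds_b$ is again a symmetry. From (2.3),
\begin{equation}
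s_wA_+=D_+\cB-\tilde D_+B-[\tilde D_+\bar C,C]-[D_+C,\bar C]=-\frac{\delta S}{\delta A_-}, \tag{2.8}
\end{equation}
where $S=\int\cL$, and similarly $s_wA_-=\delta S/\delta A_+$. The other fields are invariant. For example, $s_wC=[\cB,C]-[\cB,C]=0$ and $s_w\cB=[\cB,\cB]=0$. Nilpotency, (2.6) and the value of $\star^2$ give the complete algebra
\begin{equation}
\begin{array}{c}
s_b^2=s_d^2=0,\qquad s_bs_d+s_ds_b=s_w,\qquad[s_w,s_b]=[s_w,s_d]=0,\\[3pt]
\star\, s_b\,\star^{-1}=-s_d,\qquad\star\, s_d\,\star^{-1}=s_b,\qquad\star\, s_w\,\star^{-1}=-s_w .
\end{array} \tag{2.9}
\end{equation}
The operators $s_b$, $s_d$ and $s_w$ carry ghost numbers $+1$, $-1$ and $0$.

Thus 2D Yang--Mills theory in the gauge (2.2) with $\beta=\alpha$ is an exact model for the Hodge theory. The essential difference from [2] is that $s_d$ is now a non-Abelian gauge transformation of $*A$, with $s_d\bar C\ne0$.

\section{Uniqueness of the gauge}

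We next ask which gauges allow such a duality. In flat space, the general Lorentz-invariant polynomial gauge-fixing function of dimension two with linear part $\partial\cdot A$ is
\begin{equation}
G=\partial_+A_-+\partial_-A_++u(A_+,A_-), \tag{3.1}
\end{equation}
where $u:\g\times\g\to\g$ is any bilinear map. Consider the action $S$ of
\begin{equation}
\cL=\tfrac12E^2+\tfrac\kappa2\,G^2+\bar C\cdot s_bG. \tag{3.2}
\end{equation}
The non-Abelian theory of [2] has $u=0$ and $\kappa=-1$.

By a {\it duality of sign} $\rho=\pm1$ we mean a substitution with the following properties:
\begin{itemize}
\item each field is replaced by a formal power series in the fields and their derivatives, with constant coefficients and no constant term;
\item ghost number is reversed, and $S\to\rho S$;
\item the linear, derivative-free part of the image of $A$ is $M{*A}$, for some matrix $M$ acting on $\g$.
\end{itemize}
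Complex coefficients are allowed, so the Abelian duality $A\to\pm i{*A}$ of [2] is of this kind. The other Abelian duality of [2], $\partial_\pm\to\pm i\partial_\pm$, differs from it by a formal Lorentz boost of imaginary rapidity, and so needs no separate treatment.

Our claim is the following. {\it A duality with data $(M,\rho)$ exists if and only if}
\begin{equation}
\kappa^2=1,\qquad M^TM=\rho\kappa,\qquad M^2\in{\rm Aut}\,(\g_{\mathbb C}),\qquad G=-M^{-1}E(M{*A}). \tag{3.3}
\end{equation}

To prove necessity, set the ghosts to zero. Their images then vanish too, so the bosonic action must go into $\rho$ times itself. Classify its terms by the numbers $(n,m)$ of fields and derivatives. The types present are $(2,2)$, $(3,1)$ and $(4,0)$. A substitution of the above kind cannot lower $n$ or $m$, and its nonlinear and derivative terms raise at least one of them. Hence the $(2,2)$ and $(3,1)$ parts must each transform with the factor $\rho$ under $A_\pm\to\pm MA_\pm$ alone.

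Put $X=\partial_+A_-$ and $Y=\partial_-A_+$, so that $X\to-MX$ and $Y\to MY$. The $(2,2)$ part is
\[
\tfrac12(1+\kappa)(X^2+Y^2)+(\kappa-1)\,X\cdot Y .
\]
Its three terms contain different fields and are not total derivatives. Therefore
\[
(1+\kappa)M^TM=\rho(1+\kappa),\qquad(1-\kappa)M^TM=\rho(\kappa-1).
\]
The sum and the difference of these equations give $M^TM=\rho\kappa$ and $\kappa^2=1$.

For the cubic terms, define the trilinear forms $f(a,b,c)=a\cdot[b,c]$, $\hat u(a,b,c)=a\cdot u(b,c)$ and $t_\pm=\kappa\hat u\pm f$. The $(3,1)$ part is
\begin{equation}
t_+(X,A_+,A_-)+t_-(Y,A_+,A_-). \tag{3.4}
\end{equation}
The two terms have different degrees in $A_+$. An expression $t(X,A_+,A_-)$ is a total derivative only if $t=0$, as one sees by varying $A_+$. The same holds for $t(Y,A_+,A_-)$, by varying $A_-$. Writing $M^*t=t(M\cdot,M\cdot,M\cdot)$, we conclude that $M^*t_\pm=\pm\rho\,t_\pm$. Equivalently,
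\begin{equation}
M^*f=\rho\kappa\,\hat u,\qquad M^*\hat u=\rho\kappa\,f. \tag{3.5}
\end{equation}
Since $M^T=\rho\kappa M^{-1}$, the first equation says that $u(b,c)=M^{-1}[Mb,Mc]$. This is the last condition in (3.3). The two equations together show that the orthogonal matrix $M^2$ preserves $f$, so it is an automorphism.

To prove sufficiency, assume (3.3) and put $\nu=\rho\kappa$ and $\theta=M^2$. Let $E'$ and $D'$ be the curvature and the covariant derivative of $M{*A}$. After a constant linear redefinition of $\bar C$,
\begin{equation}
\cL\simeq\tfrac12E^2+\tfrac\rho2E'^2-D'_+\bar C\cdot MD_-C-D'_-\bar C\cdot MD_+C . \tag{3.6}
\end{equation}
Make the substitution $A\to M{*A}$, $C\to\bar C$, $\bar C\to-\rho\nu\,\theta C$. Because $\theta$ is an automorphism,
\[
E\to E',\qquad E'\to\theta E,\qquad DC\to D'\bar C,\qquad D'\bar C\to-\rho\nu\,\theta DC .
\]
Using $\theta a\cdot\theta b=a\cdot b$ and $\theta a\cdot Mb=\nu\,Ma\cdot b$, we find that the right side of (3.6) is multiplied by $\rho$. This completes the proof.

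There are two consequences. First, (3.3) with $u=0$ forces the bracket to vanish. {\it Hence the non-Abelian Lagrangian of {\rm[2]} has no local Hodge duality, for any gauge parameter.} This remains true with nonlinear and higher-derivative corrections, and even if the action is allowed to change sign.

Second, let $\g$ be simple and let $M$ commute with constant gauge rotations. Then $M$ is a number, and (3.3) gives $M=\pm1$, $\rho=\kappa$ and $u=\pm[\,\cdot\,,\cdot\,]$. The two signs are related by parity. {\it Up to parity, {\rm(2.7)} is then the only bosonic Lagrangian in the class {\rm(3.2)} for which the duality leaves the action invariant.} With the Feynman value $\kappa=-1$, the same gauge-fixing function gives a duality that reverses the sign of the action.

\section{Non-Abelian $p$-form theories in any dimension}

The computation of section 2 used very little of the two-dimensional setting. We first isolate what it needs, and then show that these data exist in every dimension.

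Let $z$ be a set of graded fields on an oriented pseudo-Riemannian manifold of dimension $D$, with a local even Poisson bracket of ghost number zero. Suppose that we are given:
\begin{itemize}
\item[(i)] even local functionals $\mu(v)$ of $z$ of ghost number zero, linear in a $\g$-valued function $v$, with $\{\mu(v),\mu(v')\}=\mu([v,v'])$;
\item[(ii)] an odd local functional $\Omega$ of ghost number one, with $\{\Omega,\Omega\}=\{\Omega,\mu(v)\}=0$;
\item[(iii)] a pointwise linear substitution $\star$ of $z$ that reverses ghost number, squares to $+1$ on even and $-1$ on odd fields, and obeys $\star\{F,F'\}=-\{\star F,\star F'\}$.
\end{itemize}
Adjoin $\g$-valued scalars $C,\bar C,\cB,B$ whose Poisson brackets all vanish, and let $\star$ act on them as in (2.5). Let $K$ be any invariant polynomial on $\g$ without constant or linear term. With $\tilde\Omega=\star\Omega$ and $\tilde\mu=\star\mu$, define
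\begin{equation}
\Theta=\Omega+\mu(C),\qquad\tilde\Theta=\star\Theta=\tilde\Omega+\tilde\mu(\bar C), \tag{4.1}
\end{equation}
\begin{equation}
S=\{\Theta,\tilde\Theta\}+\mu(\cB)+\tilde\mu(B)-\int\big[K(\cB)+K(B)\big]\vol . \tag{4.2}
\end{equation}
Let $s_b$ and $s_d$ act on the four scalars as in (2.3), and put
\begin{equation}
s_bz=\{\Theta,z\},\qquad s_dz=\{\tilde\Theta,z\}. \tag{4.3}
\end{equation}
{\it Then $S$ is invariant under $s_b$, $s_d$ and $\star$, and the algebra {\rm(2.9)} holds off shell.}

To see this, write $s_b=\{\Theta,\cdot\,\}+\gamma$, where $\gamma$ acts on the four scalars only and $\gamma^2=0$. By (i) and (ii), $\{\Theta,\Theta\}=\mu([C,C])=-2\gamma\Theta$. The Jacobi identity then gives
\[
s_b^2z=\big\{\tfrac12\{\Theta,\Theta\}+\gamma\Theta,\,z\big\}=0 .
\]
Next, $s_b\,\mu(\cB)=\mu([C,\cB])+\mu([\cB,C])=0$, and $s_bK(\cB)=0$ because $K$ is invariant. Write $K(v)=v\cdot k(v)$, with $k(v)=\int_0^1\nabla K(tv)\,dt$. Since $s_b\tilde\Theta=\{\Theta,\tilde\Theta\}+\tilde\mu(B)$, we have
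\begin{equation}
S=\mu(\cB)-\int K(\cB)\,\vol+s_b\Psi,\qquad\Psi=\tilde\Theta-\int\bar C\cdot k(B)\,\vol . \tag{4.4}
\end{equation}
Hence $s_bS=0$.

As $\Theta$ is odd, $\star\tilde\Theta=-\Theta$. The bracket of two odd functionals is symmetric, so (iii) gives
\[
\star\{\Theta,\tilde\Theta\}=\{\tilde\Theta,\Theta\}=\{\Theta,\tilde\Theta\}.
\]
The remaining terms of (4.2) are exchanged in pairs, so $\star S=S$. Also $-\star\{\Theta,\star^{-1}z\}=\{\tilde\Theta,z\}$, which proves $s_d=-\star s_b\,\star^{-1}$. It follows that $s_d^2=0$ and $s_dS=0$, and (2.9) follows as before. Finally, the Jacobi identity gives
\begin{equation}
s_wz=\big\{\{\Theta,\tilde\Theta\}+\tilde\mu(B)+\mu(\cB),\,z\big\}=\{S,z\}, \tag{4.5}
\end{equation}
while $s_w$ vanishes on the four scalars.

Section 2 is the special case $z=A$, $\Omega=0$, $\mu(v)=\int v\cdot E$ and $K=\alpha\cB^2/2$, with the Atiyah--Bott bracket $\{A^a_+(x),A^b_-(y)\}=\delta^{ab}\delta^2(x-y)$.

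We now construct the data (i)--(iii) for any $D\ge2$. Let $\h=\bigoplus_{j\ge0}\h_j$ be a finite-dimensional graded Lie algebra, with $\h_j$ in degree $-j$ and $\h_0=\g$. For example, one may take $\h=\g$, or add any representation of $\g$ as $\h_{p-1}$ with $p\ge2$. Let ${\bf A}$ be a multiform whose $n$-form component in $\h_j$ has ghost number $1-n+j$. Its components of ghost number zero are $p$-forms $A^{(p)}$ with values in $\h_{p-1}$. By the Bianchi identity, the derivation
\begin{equation}
Q{\bf A}=-\big(d{\bf A}+\tfrac12[{\bf A},{\bf A}]\big) \tag{4.6}
\end{equation}
is nilpotent [11]. Here $dx^\mu$ anticommutes with $Q$ and with odd fields, so that $QA^{(1)}_\mu=D_\mu C$.

Write ${\bf A}=C+q$, where $C$ is the $\g$-valued 0-form. Then $QC=-\frac12[C,C]$. On the remaining components $q^i$ we have $Q=Q'+V(C)$, where $Q'$ does not involve $C$ and $V$ is linear in $C$. The terms of order zero, one and two in $C$ in the identity $Q^2q=0$ give
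\begin{equation}
Q'^2=0,\qquad[Q',V(v)]=0,\qquad[V(v),V(v')]=V([v,v']). \tag{4.7}
\end{equation}

Introduce momenta $\pi_i$ with $\{\pi_i,q^l\}=\delta_i^l$, where the indices include the spacetime point. The momentum of an $n$-form is a $(D-n)$-form of opposite ghost number. To a vector field $U$ on the space of the $q$'s we associate $H(U)=(Uq^i)\,\pi_i$. These functionals obey $\{H(U),H(U')\}=H([U,U'])$, with the graded commutator on the right. By (4.7), conditions (i) and (ii) hold for
\begin{equation}
z=(q,\pi),\qquad\Omega=H(Q'),\qquad\mu(v)=H(V(v)). \tag{4.8}
\end{equation}

For (iii), choose a scalar product on each $\h_j$. Let $\eta_{il}$ be the matrix of the pairing $\epsilon_{nj}\int a\wedge*a'$ on $\h_j$-valued $n$-forms. The signs $\epsilon_{nj}$ are fixed by
\[
\epsilon_{10}=1,\qquad\epsilon_{0j}=1\ \ (j>0),\qquad\epsilon_{n+1,j}=(-1)^{n+j}\epsilon_{nj}.
\]
With $|i|$ the parity of $q^i$, define
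\begin{equation}
\star\, q^i=\eta^{il}\pi_l,\qquad\star\,\pi_i=(-1)^{|i|}\eta_{il}\,q^l . \tag{4.9}
\end{equation}
Up to signs, this replaces each form by the Hodge dual of its momentum. Its square is $(-1)^{|i|}$. Since $\{q^l,\pi_i\}=-(-1)^{|i|}\delta^l_i$, we also have $\{\star\pi_i,\star q^l\}=-\delta_i^l$. So (iii) holds, and (4.2) is a local polynomial action with the full symmetry (2.9).

Two things remain to be shown: which gauge theory this action describes, and that its gauge is completely fixed. For the first, let $\Phi$ run over $z,C,\cB,\bar C,B$, with antifields $\Phi^*$. The functional
\begin{equation}
\mu(\cB)-\int K(\cB)\,\vol+\sum_\Phi\int(s_b\Phi)\,\Phi^* \tag{4.10}
\end{equation}
solves the Batalin--Vilkovisky master equation [13], because $s_b^2=0$ and the first two terms are $s_b$ invariant. By (4.4), $S$ is its gauge-fixed form for the gauge fermion $\Psi$.

The gauge-invariant action is obtained by dropping the trivial pair $(\bar C,B)$ and all variables of nonzero ghost number. The variables that survive are the following:
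\begin{itemize}
\item $A=\sum_pA^{(p)}$ and its momenta $\Pi$;
\item the antifields $b$ of the components of $q$ of ghost number $-1$;
\item the scalar $\cB$ and the antifields of the components of $\pi$ of ghost number $-1$. Together these make up $a=\sum_pa^{(p-1)}$, with $a^{(p-1)}$ a $(p-1)$-form in $\h_{p-1}$ and $a^{(0)}=\cB$.
\end{itemize}
After signs are absorbed in the components of $b$ and $a$, the action is
\begin{equation}
S_{\rm cl}=\int\Big[\big\langle b,\,dA+\tfrac12[A,A]\big\rangle+\big\langle\Pi,\,da+[A,a]\big\rangle-K(\cB)\,\vol\Big]. \tag{4.11}
\end{equation}
This is the non-Abelian BF theory of $\h$ in $D+1$ dimensions, reduced on a circle and deformed by the potential $K$. For $\h=\g$ and $D=4$, for example, it couples a connection to an adjoint scalar, 2-form and 3-form. The duality exchanges the connection with the Hodge dual of the 3-form.

For the second point we compute the quadratic part $S_2$ of (4.2). The linear part of $Q'$ is $Q'q^i={\sf d}^i{}_l\,q^l$, where ${\sf d}=\pm d$ with a sign depending only on $(n,j)$. Thus $\Omega_2=({\sf d}q)^i\pi_i$, and (4.9) gives
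\[
\tilde\Omega_2=(-1)^{|l|}\,(\eta^{-1}{\sf d}^T\eta)^i{}_l\,q^l\pi_i=({\sf d}^\dagger q)^i\pi_i .
\]
Here ${\sf d}^\dagger$ is the adjoint for the usual pairing $\int a\wedge*a'$. The last step uses $(-1)^{|l|}=(-1)^{n+j}=\epsilon_{nj}\epsilon_{n+1,j}$ on $(n+1)$-forms. Hence
\[
\{\Omega_2,\tilde\Omega_2\}=\big(({\sf d}{\sf d}^\dagger+{\sf d}^\dagger{\sf d})q\big)^i\pi_i .
\]
The operator in this expression is $\Delta$ on every component except $A^{(1)}$. On $A^{(1)}$ it is $\delta d$, because $C$ is not one of the $q$'s.

Let $P=\star A^{(1)}$, and let $(\,,)$ be the usual pairing of forms. To lowest order, $\mu(v)=(P,dv)$ and $\tilde\mu(v)=(A^{(1)},dv)$. The cross terms $\{\Omega,\tilde\mu(\bar C)\}$ and $\{\mu(C),\tilde\Omega\}$ have no quadratic part, because $Q'A^{(1)}$ has no linear part. With $K_2$ the quadratic part of $K$, we find
\begin{equation}
\begin{split}
S_2={}&\sum_{q^i\notin A^{(1)}}(\Delta q)^i\pi_i-(d\bar C,dC)+(dP,dA^{(1)})\\
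&+(P,d\cB)+(A^{(1)},dB)-\int\big[K_2(\cB)+K_2(B)\big]\vol .
\end{split} \tag{4.12}
\end{equation}
Take any non-null wave vector. The first two terms have invertible symbols. The third pairs the transverse parts of $P$ and $A^{(1)}$ invertibly. The longitudinal part of $P$ couples only to $\cB$, through a block matrix with a vanishing diagonal block and invertible off-diagonal blocks. The same is true of the longitudinal part of $A^{(1)}$ and $B$. So the kinetic operator has an invertible symbol for every $K$, and no gauge freedom is left.

We conclude that {\it for every $D\ge2$, every metric, every $\h$ and every $K$, the theory {\rm(4.11)} has a gauge in which it is an exact model for the Hodge theory.} On the forms in the first sum of (4.12), the linearized $s_b$, $s_d$ and $s_w$ are literally $\pm d$, $\pm\delta$ and $\Delta$.

\section{Topological features}

The features by which [2] characterized its new class of TFTs hold for all the models above, and on curved backgrounds. We use the notation of section 4, which includes section 2 with $\beta=\alpha$.

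First, the action has the Witten form. We have $s_b\tilde\Theta=\{\Theta,\tilde\Theta\}+\tilde\mu(B)$ and $s_d\Theta=\{\Theta,\tilde\Theta\}+\mu(\cB)$. For $K=\alpha\cB^2/2$ with $\alpha\neq0$, these give
\begin{equation}
S=\tfrac12\big(s_b\tilde\Theta+s_d\Theta\big)+\tfrac12\int\Big(\cB\cdot\frac{\delta S}{\delta\cB}+B\cdot\frac{\delta S}{\delta B}\Big). \tag{5.1}
\end{equation}
The last term vanishes when the auxiliary fields are eliminated. On the other hand, $s_b$ encodes only the gauge symmetries of the classical action, with no topological shift, as in a Schwarz type theory.

Second, the energy-momentum tensor is exact for every $K$. Vary the metric $g$ with all differential forms held fixed. The Poisson bracket, $\mu$ and $s_b$ do not depend on $g$, and $K(\cB)=s_d\big(C\cdot k(\cB)\big)$. Equation (4.4) therefore gives
\begin{equation}
T^{\mu\nu}\equiv\frac2{\sqrt{|g|}}\frac{\delta S}{\delta g_{\mu\nu}}
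=s_b\Big(\frac2{\sqrt{|g|}}\frac{\delta\Psi}{\delta g_{\mu\nu}}\Big)-s_d\Big(g^{\mu\nu}\,C\cdot k(\cB)\Big). \tag{5.2}
\end{equation}
This identity holds off shell and for an arbitrary metric.

Third, no physical modes propagate. This is well known for 2D Yang--Mills theory. For (4.11), the linearized equations give $d\cB=0$, so $\cB$ vanishes at nonzero wave vector. They then say that $A$, $a$, $b$ and $\Pi$ are closed. Every plane-wave solution is thus exact, and hence pure gauge.

Finally, $\star$ commutes with $d$ and so exchanges the topological invariants of $s_b$ and $s_d$. In this paragraph $dx^\mu$ commutes with the ghosts and with $s_b$, $s_d$. Any ladder with $s_bV_n=dV_{n-1}$ gives a ladder $W_n=\star V_n$ with $s_dW_n=-dW_{n-1}$. For the standard Chern--Simons ladder, with $A$ the $\g$-valued 1-form and the scalar product understood in $V_2$ and $W_2$,
\begin{equation}
\begin{array}{lll}
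V_0=\frac16\,C\cdot[C,C],\quad&V_1=C\cdot dC,\quad&V_2=A\wedge dC,\\[3pt]
W_0=\frac16\,\bar C\cdot[\bar C,\bar C],\quad&W_1=\bar C\cdot d\bar C,\quad&W_2=(\star A)\wedge d\bar C .
\end{array} \tag{5.3}
\end{equation}
Indeed $s_bV_0=0$, $s_bV_1=\frac12dC\cdot[C,C]=dV_0$ and $s_bV_2=dC\wedge dC=dV_1$. The integrals of $V_n$ and $W_n$ over $n$-cycles are BRST and co-BRST invariant, respectively, and $\star W_n=(-1)^{n+1}V_n$. In [2] the non-Abelian invariants were exchanged by a map that is not a symmetry. Here they are exchanged by a symmetry of the action.

\section{Summary and discussion}

The absence of a Hodge duality in the 2D non-Abelian theory was attributed in [2] to the nonlinear term in the curvature. We have found that the obstruction lies in the choice of gauge. No local duality exists in the Feynman gauge, but an exact one appears when the gauge-fixing function carries the same nonlinear term as the curvature. Within the class (3.1), this is the only way to obtain it. The same mechanism gives interacting non-Abelian exact models with forms of any rank in every dimension. This answers the question raised in [8] for theories of BF type.

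The results have definite limits. They concern the algebra of symmetries acting on fields, and we have not studied quantum anomalies. By (4.5), $s_w$ vanishes on the equations of motion, as does the corresponding transformation of the Abelian model of [2]. We therefore do not claim a Hodge decomposition of the quantum state space. Likewise, (5.2) involves two different differentials and does not make the partition function independent of the metric. That of 2D Yang--Mills theory is known to depend on the area [14], a point also raised in [4].

Several extensions remain open. We have not constructed anti-BRST and anti-co-BRST partners in the dual gauge, and we have not included matter fields. It would also be interesting to know whether an interacting theory with propagating gauge bosons can have an exact duality of this kind.

\end{document}
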